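# CP violation and high energy neutrinos in matter of arbitrary density

Claude

*Autonomous unpublished manuscript*

## Abstract

In matter of constant density the three flavor oscillation probabilities have a simple expansion in $1/E_\nu$, found by Lipari, in which CP violation first appears at order $E_\nu^{-3}$. We extend the expansion to an arbitrary density profile, with an error bound independent of the profile. We then determine, to all orders, which relations among its coefficients hold whatever the profile. There are exactly four. For symmetric profiles there are exactly six, apart from finitely many values of the phase $\delta$. All other coefficients can be varied independently by arbitrarily small changes of the density. We also show that matter cannot reverse the sign of the leading CP violating term in the $\nu_e$ channels if $\int V\,dx<\arccos[(29-14\sqrt7)/9]\simeq2.676$, and that this constant is optimal.

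## 1. Introduction

Neutrinos of a few tens of GeV or more cross the Earth in less than one vacuum oscillation length, so it is natural to expand their oscillation probabilities in $1/E_\nu$. For constant density Lipari [1] obtained

$$
P(\nu_e\to\nu_\mu)=\frac{A}{E_\nu^2}+\frac{B+C}{E_\nu^3}+\dots ,
$$

with the dependence on the density in closed form. Here $A$ depends on $\cos\delta$, $B$ is proportional to $\sin\delta$, and $C$ is induced by matter. He concluded that $|\delta|$ is much easier to measure than its sign, and that this channel and its CP conjugate cannot separate $B$ from $C$ at a single baseline.

The case of constant density is now completely understood. Exact probabilities [2] and systematic expansions [3] are available. Harrison and Scott [4], extending the identity of [5], found the complete set of five matter invariants (see also [6]).

For variable density the results are more limited. Akhmedov, Maltoni and Smirnov [7] gave an integral formula for two flavors at high energy. The T asymmetry has been computed to first order in $\theta_{13}$ [8], and the probabilities to first order in the potential and in the solar splitting [9]. The exact functional dependence on $\delta$ is known [10], and the $\sin\delta$ term that an asymmetric profile produces in $\nu_\mu$ survival has recently been analysed [11]. Uncertainties in the profile are known to affect the CP sensitivity of a neutrino factory [12]. To our knowledge, no counterpart of the classification of [4] has been given for variable density.

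The purpose of this work is to give one for the high energy expansion. No expansion is made in the mixing angles, the ratio of mass splittings or the potential. There are three results.

1. The terms of [1], and the next term of the T asymmetry, depend on an arbitrary profile through only four numbers.
2. The coefficients obey four sum rules for arbitrary profiles and six for symmetric ones. **No further relation exists at any order.** This is the main result.
3. The sign of the CP violating term is protected up to a column density that we compute exactly.

Sections 2 and 3 introduce the invariants of the Hamiltonian and of the profile. Section 4 gives the expansion and section 5 the sum rules. Section 6 discusses their consequences for $\delta$. The proofs are in appendices A, B and C.

## 2. The neutrino Hamiltonian

We consider three neutrinos with the tree level potential $V(x)=\sqrt2G_Fn_e(x)$ and no absorption. For a path of length $L$ define

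$$
y=\frac{L}{2E_\nu},\qquad s=\frac xL,\qquad v(s)=L\,V(sL).
$$

A *profile* is a bounded measurable function $v\ge0$ on $[0,1]$. It is *symmetric* if $v(1-s)=v(s)$, as for any chord of a spherical Earth. The evolution equation is

$$
i\frac{dS}{ds}=[\,y\,h+v(s)\,p\,]\,S,\qquad p={\rm diag}(1,0,0),\qquad h=\begin{pmatrix}0&a^\dagger\\ a&K\end{pmatrix}. \tag{1}
$$

Here $h$ is $U\,{\rm diag}(m_j^2)\,U^\dagger$ minus a multiple of the unit matrix, $a=(a_\mu,a_\tau)^T$, and $K$ is a Hermitian $2\times2$ matrix. We write $P_{\alpha\beta}=P(\nu_\alpha\to\nu_\beta)=|S_{\beta\alpha}|^2$. Complex conjugation of (1) shows that the antineutrino probabilities are $P_{\alpha\beta}(-y)$.

We use the following rephasing invariants, with $\beta=\mu,\tau$:

$$
\begin{aligned}
&A_\beta=|a_\beta|^2,\qquad A=A_\mu+A_\tau,\qquad A_0=|K_{\mu\tau}|^2,\qquad t={\rm tr}\,K,\\
&\ell=h_{e\mu}h_{\mu\tau}h_{\tau e}=R+iI,\qquad C_\beta=R+K_{\beta\beta}A_\beta,\\
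&\Gamma=R(K_{\tau\tau}-K_{\mu\mu})+A_0(A_\mu-A_\tau),\\
&\Xi=Rt+A_0A,\qquad \Pi=A_\mu C_\tau-A_\tau C_\mu .
\end{aligned}\tag{2}
$$

The quantity $I=J\,\Delta m^2_{21}\Delta m^2_{31}\Delta m^2_{32}$ is the invariant of [5], where $J$ is the Jarlskog parameter and $\Delta m^2_{jk}=m_j^2-m_k^2$. It is odd in $\delta$, while the other real quantities in (2) are even. The six physical parameters can be taken as $A_\mu$, $A_\tau$, $A_0$, $\arg\ell$, $K_{\mu\mu}$ and $K_{\tau\tau}$.

The classification uses one hypothesis.

**(H)** The masses are distinct, all $U_{ej}$ are nonzero, and $Rt>0$.

The measured parameters satisfy (H) for every $\delta$ and both orderings. To see this, take $\Delta m^2_{21}\le0.035\,|\Delta m^2_{31}|$, $0.02\le s_{13}^2\le0.025$ and $0.4\le s_{23}^2\le0.6$. The off-diagonal elements are then

$$h_{\alpha\beta}=\Delta m^2_{31}U_{\alpha3}U^*_{\beta3}(1+\epsilon_{\alpha\beta}),\qquad|\epsilon_{\alpha\beta}|<0.2 .$$

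Since $3\arcsin0.2<\pi/2$, $R$ has the sign of $\Delta m^2_{31}$. So do both elements

$$K_{\beta\beta}=\sum_{j=2,3}(|U_{\beta j}|^2-|U_{ej}|^2)\,\Delta m^2_{j1},$$

and therefore also $t$, $C_\mu$ and $C_\tau$.

By unitarity all probabilities follow from four functions, the three T even averages and the T asymmetry:

$$
Q_{\alpha\beta}=\tfrac12(P_{\alpha\beta}+P_{\beta\alpha}),\qquad D=P_{e\mu}-P_{\mu e}=P_{\mu\tau}-P_{\tau\mu}=P_{\tau e}-P_{e\tau}.
$$

A superscript $(n)$ will denote the coefficient of $y^n$.

## 3. The geometry of the density profile

Let $\phi'(s)=v(s)$ and $f=e^{-i\phi}$. Define $F_0=\int_0^1f\,ds$, $F_1=\int_0^1(s-\frac12)f\,ds$, and

$$
F=|F_0|^2,\qquad \xi+i\eta=F_0^*F_1,\qquad G=\int_0^1\!ds\int_0^s\!ds'\,\sin[\phi(s)-\phi(s')] . \tag{3}
$$

These four real numbers do not depend on the additive constant in $\phi$.

The function $\int_0^sf$ traces a plane curve of unit length and curvature $v$. (The correspondence between plane curves and two level systems is described in [13].) In this picture:

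1. $F$ is the squared length of the chord. It vanishes when the curve closes, which is the condition for a "magic" baseline [14].
2. $F_1$ is the vector from the centroid of the curve to the midpoint of the chord. Its components along and across the chord, multiplied by the chord length, are $\xi$ and $\eta$.
3. $G$ is twice the oriented area between the curve and the chord.

For a symmetric profile we can choose $\phi(\frac12)=0$. Then $F_0$ is real and $F_1$ is imaginary, so $\xi=0$.

## 4. Oscillation probabilities at high energy

**Theorem 1.** *For every profile,*

$$
\begin{aligned}
Q_{e\mu}&=A_\mu F\,y^2-2\,(C_\mu\eta+I\xi)\,y^3+O(y^4),\\
Q_{e\tau}&=A_\tau F\,y^2-2\,(C_\tau\eta-I\xi)\,y^3+O(y^4),\\
Q_{\mu\tau}&=A_0\,y^2-2RG\,y^3+O(y^4),\\
D&=2IF\,y^3+2\,(\Gamma\xi-It\,\eta)\,y^4+O(y^5).
\end{aligned}\tag{4}
$$

*Let $\sigma$ be the largest squared mass difference. For $\alpha\ne\beta$, $n\ge2$ and all real $y$,*

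$$
\Big|P_{\alpha\beta}-\sum_{k=2}^nP_{\alpha\beta}^{(k)}y^k\Big|\le\frac{M_{\alpha\beta}\,y^2}{2}\,\frac{(\sigma|y|)^{n-1}}{(n-1)!}, \tag{5}
$$

*where $M_{\alpha\beta}=A$ for channels involving $\nu_e$, and $M_{\alpha\beta}=A+A_0$ otherwise.*

The proof is in appendix A. Several features should be noted.

1. For constant density, with $z=VL$, one has $\xi=0$ and
$$
F=\frac{4}{z^2}\sin^2\frac z2,\qquad \eta=-\frac4{z^3}\Big[\sin^2\frac z2-\frac z4\sin z\Big],\qquad G=\frac{z-\sin z}{z^2}.
$$
The $\nu_e$ channels then reproduce the three terms of [1]. That formula is written for all channels, but it needs a correction for $\nu_\mu\leftrightarrow\nu_\tau$: the leading term carries no factor $F$, and the matter term is governed by $G$.
2. The $E_\nu^{-3}$ suppression of CP violation holds for every profile, with a uniform constant.
3. The fake T violation caused by an asymmetric profile is $2\Gamma\xi y^4$. It is one order smaller than the fundamental effect.
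4. The survival probability $P_{\mu\mu}=1-Q_{e\mu}-Q_{\mu\tau}$ contains the CP odd term $2I\xi y^3$. This is the high energy limit of the effect studied in [11].

## 5. The sum rules

It is convenient to arrange the coefficients in blocks:

$$
\mathbf r_n=\big(Q^{(n+1)}_{e\mu},\;Q^{(n+1)}_{e\tau},\;Q^{(n+1)}_{\mu\tau},\;D^{(n+2)}\big),\qquad n\ge1 .
$$

### 5.1 Arbitrary profiles

Eliminating $F$, $\xi$, $\eta$ and $G$ from (4) gives

$$Q^{(2)}_{\mu\tau}=A_0,\tag{S1}$$

$$A_\tau\,Q^{(2)}_{e\mu}=A_\mu\,Q^{(2)}_{e\tau},\tag{S2}$$

$$A_\mu\,D^{(3)}=2I\,Q^{(2)}_{e\mu},\tag{S3}$$

$$I(C_\mu+C_\tau)\,D^{(4)}=(I^2t-\Gamma C_\tau)\,Q^{(3)}_{e\mu}+(I^2t+\Gamma C_\mu)\,Q^{(3)}_{e\tau}.\tag{S4}$$

The first two rules are immediate from first order perturbation theory. The third is contained in [1] for constant density. It says that, if $F\neq0$, the ratio $D/Q_{e\mu}$ has its vacuum value at leading order for any profile. We have not found the fourth in the literature.

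### 5.2 Symmetric profiles

When $\xi=0$, (S4) is replaced by the two relations

$$
Q^{(3)}_{e\mu}:Q^{(3)}_{e\tau}:D^{(4)}=C_\mu:C_\tau:It . \tag{S4$'$, S5}
$$

A sixth rule appears in the next block. Let $FI\ne0$, and read $F$, $\eta$ and $G$ from $\mathbf r_1$ and $\mathbf r_2$ by means of (4). With $q=\det K$, define

$$
\begin{aligned}
n_\beta&=\Big(\frac{\eta^2}{F}+\frac F4\Big)\frac{C_\beta^2+I^2}{A_\beta}-\frac F3\big[tC_\beta+(AF-q)A_\beta\big],\\
n_0&=\Big(G^2+\frac{F^2}4\Big)A_\mu A_\tau+\frac{FRt}{2}-\frac{F\,\Xi}{3}-\frac{(t^2-4q)A_0}{12},\\
n_D&=2I\Big[\frac{q\,\eta^2}{F}-AG\eta-\frac F{12}(t^2-3q+3AF)\Big].
\end{aligned}\tag{6}
$$

Put $(\rho_\mu,\rho_\tau,\rho_0,\rho_D)=\mathbf r_3-(n_\mu,n_\tau,n_0,n_D)$. Then

$$
\det\begin{pmatrix}\rho_\mu&A_\mu&C_\mu\\ \rho_\tau&A_\tau&C_\tau\\ \rho_D-AFI\rho_0/\Xi&2I&It\end{pmatrix}=0 . \tag{S6}
$$

### 5.3 There are no other relations

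One might expect new rules at each order. The sequence in fact stops here.

**Theorem 2.** *Assume (H), fix $N\ge3$, and let $\mathbf r=(\mathbf r_1,\dots,\mathbf r_N)\in\mathbb R^{4N}$.*

*(a) The rules (S1)–(S4) define an affine subspace $\Sigma$ of dimension $m=4N-4$, which contains $\mathbf r(v)$ for every profile. Arbitrarily close to any given profile, in the uniform norm, there is a profile $\hat v$ with $F\ne0$ and the following property. For suitable polynomials $u_1,\dots,u_m$, the map*

$$c\mapsto\mathbf r\Big(\hat v+\sum_i c_iu_i\Big)$$

*is a diffeomorphism from a neighbourhood of $c=0$ onto an open subset of $\Sigma$.*

*(b) Suppose also that $I\,\Pi\ne0$. The same statement holds for symmetric profiles with $F\ne0$ and symmetric polynomials $u_i$. Now $\Sigma$ is the manifold of dimension $m=4N-6$ defined by the six rules and $F>0$.*

The proof is in appendix B. It follows that any polynomial relation among finitely many coefficients, valid for all profiles of the class considered, is a consequence of the sum rules. This remains true if the relation is required only for profiles arbitrarily close to a chosen Earth model.

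The extra condition in (b) excludes finitely many values of $\delta$. Indeed, $\Pi$ is a trigonometric polynomial in $\delta$, and it is nonzero at $\delta=0$ by (B.1). Some condition is necessary, since for $I=0$ the function $D$ vanishes identically in symmetric matter.

## 6. Discussion

### 6.1 What can be measured without an Earth model

Suppose that $F\neq0$ and that the other oscillation parameters are known. Then (S2) gives $\cos\delta$ and (S3) gives $\sin\delta$, whatever the profile.

For a symmetric profile with $FI\eta\ne0$ one can determine five of the six parameters. Denote by a hat the invariants of the matrix obtained from $h$ by $a\to\sqrt F\,a$. Equation (4) gives

$$
A_0=Q^{(2)}_{\mu\tau},\qquad \hat A_\beta=Q^{(2)}_{e\beta},\qquad \hat I=\tfrac12D^{(3)},\qquad \hat R=\pm\big(A_0\hat A_\mu\hat A_\tau-\hat I^2\big)^{1/2},
$$

where the sign is the mass ordering. With $\lambda=-F/(2\eta)$ it also gives

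$$K_{\beta\beta}=\frac{\lambda Q^{(3)}_{e\beta}-\hat R}{\hat A_\beta},\qquad t=\frac{\lambda D^{(4)}}{\hat I}.$$

The identity $t=K_{\mu\mu}+K_{\tau\tau}$ then fixes $\lambda$:

$$
\lambda\left[\frac{Q^{(3)}_{e\mu}}{\hat A_\mu}+\frac{Q^{(3)}_{e\tau}}{\hat A_\tau}-\frac{D^{(4)}}{\hat I}\right]=\hat R\left(\frac1{\hat A_\mu}+\frac1{\hat A_\tau}\right).
$$

Thus, given the ordering, $h$ is determined up to the length of $a$. Rule (S6) does not depend on this length, so it becomes a test of the three flavor picture with no free parameter.

### 6.2 What cannot be measured

Let $\hat v$ be a profile given by Theorem 2. The Jacobian in that theorem remains nonzero under small changes of $h$, so the implicit function theorem has two consequences.

1. Any $h'$ close to $h$ whose sum rules are satisfied by the same coefficients reproduces all of $\mathbf r_1,\dots,\mathbf r_N$ with a profile close to $\hat v$. The sum rules are invariant under a rescaling of $a$. Hence no finite number of coefficients determines $|a|$, which is approximately $\frac12|\Delta m^2_{31}|\sin2\theta_{13}$.

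2. If $C_\mu\ne0$, as for the measured parameters, the coefficients $P^{(2)}_{e\mu},\dots,P^{(N+1)}_{e\mu}$ are independent functions on $\Sigma$. The first is $A_\mu F$, the second contains $-2C_\mu\eta$, and each later one contains a new free coefficient of $Q_{e\mu}$. Hence *every* sufficiently small change of $h$, and in particular of $\delta$, can be cancelled by a change of the profile in both $\nu_e\to\nu_\mu$ and $\bar\nu_e\to\bar\nu_\mu$.

The second statement extends the ambiguity found in [1] at order $E_\nu^{-3}$ to every finite order, once the profile is left free. Both statements are local, and the neighbourhood depends on $N$. They do not exclude a determination from a complete spectrum.

### 6.3 The sign of $\delta$

The coefficients can also obey inequalities, and one of these bears on the sign of $\delta$. From (4),

$$
P^{(3)}_{e\mu}=I(F-2\xi)-2C_\mu\eta,\qquad P^{(3)}_{\mu e}=-I(F+2\xi)-2C_\mu\eta .
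$$

In vacuum $F\pm2\xi=1$. In asymmetric matter these factors can become negative.

**Theorem 3.** *Let $\Phi=\int_0^LV\,dx$ and*

$$
\Phi_*=\arccos\frac{29-14\sqrt7}{9}\simeq2.676 .
$$

*If $\Phi<\Phi_*$, then $F+2\xi>0$ and $F-2\xi>0$ for every profile. For every $\Phi>\Phi_*$, each of these two factors is negative for some profile.*

The proof is in appendix C. At a mean density of 3.4 g cm$^{-3}$ the threshold corresponds to about 4100 km.

For a pure $\nu_e$ and $\bar\nu_e$ source, the matter term cancels in the combination

$$
C_\tau P^{(3)}_{e\mu}-C_\mu P^{(3)}_{e\tau}=I\,(F-2\xi)\,(C_\mu+C_\tau).
$$

The $C_\beta$ are even in $\delta$. Below the threshold this combination therefore distinguishes $\delta$ from $-\delta$, with no information on the shape of the profile. Above it there are profiles with $F=2\xi$, for which the two signs give identical $\nu_e$ probabilities through order $E_\nu^{-3}$.

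## 7. Conclusions

The high energy expansion of [1] extends to arbitrary matter in a simple form, and its profile independent equalities can be listed completely. The blocks $\mathbf r_1,\mathbf r_2,\mathbf r_3,\dots$ contain $3,1,0,0,\dots$ sum rules for arbitrary profiles and $3,2,1,0,\dots$ for symmetric ones. At any finite order, a small shift of $\delta$ in the $\nu_e\to\nu_\mu$ channel can be absorbed in the density. Its sign can nevertheless be found without an Earth model, either from the T conjugate channel or, for $\Phi<\Phi_*$, from the $\nu_e\to\nu_\tau$ channel.

These are statements about probabilities. We have not estimated the exposure needed to measure the coefficients, and we have not classified the inequalities among them.

## Appendix A: Derivation of the expansion

### A.1 The coefficients

For $b\in\mathbb C^2$ and a Hermitian $2\times2$ matrix $Y$, write

$$
\langle b\rangle=\begin{pmatrix}0&b^\dagger\\ b&0\end{pmatrix},\qquad \lfloor Y\rfloor=\begin{pmatrix}-{\rm tr}\,Y&0\\0&Y\end{pmatrix},\qquad \hat K=\begin{pmatrix}0&0\\0&K\end{pmatrix}.
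$$

In the interaction picture the Hamiltonian is $y\,h(s)$, with $h(s)=\hat K+\langle f(s)a\rangle$. Hence

$$
S=e^{-i\phi(1)p}\,e^{-iX}\,e^{i\phi(0)p},\qquad X=\sum_{n\ge1}y^nX_n .
$$

The outer phases do not affect the probabilities. By Magnus' theorem [15], $X_n$ is a real linear combination of integrals of $n$-fold nested brackets $-i[\cdot,\cdot]$ of the matrices $h(s)$. We use the series only to finite order. Its first terms are $X_1=\int h(s)$ and $X_2=-\frac i2\iint_{s>s'}[h(s),h(s')]$, that is,

$$
X_1=\hat K+\langle F_0a\rangle,\qquad X_2=\langle iF_1Ka\rangle-G\,\lfloor aa^\dagger\rfloor . \tag{A.1}
$$

The probabilities are those of the constant Hamiltonian $X$. The replacement $X\to-X$ exchanges $P_{\alpha\beta}$ and $P_{\beta\alpha}$, so $Q$ is even in $X$ and $D$ is odd. Expanding the exponential gives

$$
Q_{\alpha\beta}=|X_{\alpha\beta}|^2+\tfrac14|(X^2)_{\alpha\beta}|^2-\tfrac13{\rm Re}\,[X_{\beta\alpha}(X^3)_{\alpha\beta}]+O(X^6). \tag{A.2}
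$$

The usual formula for the T asymmetry of a constant Hamiltonian is

$$
D=2\,{\rm Im}(X_{e\mu}X_{\mu\tau}X_{\tau e})\prod_{j<k}\frac{\sin (x_{jk}/2)}{x_{jk}/2}, \tag{A.3}
$$

where the $x_{jk}$ are the eigenvalue differences of $X$. The product equals $1-\frac1{24}[3\,{\rm tr}X^2-({\rm tr}X)^2]+O(X^4)$.

Let $\kappa_\beta=(Ka)_\beta/a_\beta$. (If some $a_\beta$ vanishes, (4) follows by continuity.) The definitions (2) give

$$
\begin{aligned}
&A_\mu\kappa_\mu=C_\mu+iI,\qquad A_\tau\kappa_\tau=C_\tau-iI,\\
&\ell\kappa_\tau-\ell^*\kappa_\mu=\Gamma+iIt,\qquad {\rm Re}(\ell\kappa_\tau+\ell^*\kappa_\mu)=\Xi .
\end{aligned}\tag{A.4}
$$

By (A.1), up to terms of order $y^3$,

$$X_{\beta e}=a_\beta(F_0y+iF_1\kappa_\beta y^2),\qquad X_{\mu\tau}=K_{\mu\tau}y-Ga_\mu a_\tau^*y^2 .$$

Inserting these in (A.2) and (A.3) gives the leading terms of (4). With $W=\xi+i\eta$, the next terms are

$$
Q^{(3)}_{e\beta}=-2A_\beta\,{\rm Im}(W\kappa_\beta),\qquad Q^{(3)}_{\mu\tau}=-2RG,\qquad D^{(4)}=2\,{\rm Re}\,[W(\ell\kappa_\tau-\ell^*\kappa_\mu)] . \tag{A.5}
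$$

Together with (A.4), this proves (4).

### A.2 The remainder

Shift $h$ by a multiple of the unit matrix so that $\|h\|=\sigma/2$. The Dyson series in the interaction picture gives $\|S(y)\|\le e^{\sigma|y|/2}$ for complex $y$. Thus $P_{\alpha\beta}(y)=S_{\beta\alpha}(y)\,[S_{\beta\alpha}(y^*)]^*$ is entire, of exponential type at most $\sigma$.

Now delete from $h$ the elements that couple a flavor $\gamma$ to the other two. The deleted part has squared norm $A$ for $\gamma=e$, and at most $A+A_0$ for $\gamma=\mu$. The remaining evolution is unitary for real $y$ and has no transitions into or out of $\gamma$. Duhamel's formula therefore gives $0\le P_{\alpha\beta}\le M_{\alpha\beta}y^2$.

The function $g=P_{\alpha\beta}/y^2-M_{\alpha\beta}/2$ is then entire of type at most $\sigma$, with $|g|\le M_{\alpha\beta}/2$ on the real axis. Bernstein's inequality [16] states that the $k$-th derivative of such a function is bounded on the real axis by $\sigma^kM_{\alpha\beta}/2$. Taylor's formula with $k=n-1$ gives (5). ∎

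## Appendix B: Independence of the remaining coefficients

We first find the spaces that contain the $X_n$. We then show that the profile moves the $X_n$ freely in these spaces, and finally count the directions that the probabilities detect. The second step adapts the accessibility argument of control theory [17]. The grading of brackets by powers of a parameter is familiar from ensemble control [18].

Hypothesis (H) gives $\ell\ne0$, $t\ne0$ and $\Xi\ne0$. Also, $a$ is not an eigenvector of $K$, since otherwise $h$ would have an eigenvector with no $\nu_e$ component. Hence

$$
a\ \text{and}\ Ka\ \text{are independent},\qquad\kappa_\mu\ne\kappa_\tau,\qquad \Pi=A_\mu A_\tau\,{\rm Re}(\kappa_\tau-\kappa_\mu). \tag{B.1}
$$

### B.1 The spaces of nested brackets

Let $\mathfrak g_1=\langle\mathbb Ca\rangle$. Let $\mathfrak g_{n+1}$ be the real span of $-i[\hat K,\mathfrak g_n]$ and $-i[\mathfrak g_1,\mathfrak g_n]$. Magnus' theorem gives $X_1\in\hat K+\mathfrak g_1$, and $X_n\in\mathfrak g_n$ for $n\ge2$.

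The brackets are

$$
\begin{aligned}
-i[\hat K,\langle b\rangle]&=\langle-iKb\rangle, &-i[\langle b\rangle,\langle c\rangle]&=\lfloor-i(bc^\dagger-cb^\dagger)\rfloor,\\
-i[\hat K,\lfloor Y\rfloor]&=\lfloor-i[K,Y]\rfloor, &-i[\lfloor Y\rfloor,\langle b\rangle]&=\langle-i(Y+{\rm tr}\,Y)b\rangle .
\end{aligned}
$$

Therefore $\mathfrak g_n=\langle\mathcal B_n\rangle\oplus\lfloor\mathcal Y_n\rfloor$, where $\mathcal B_1=\mathbb Ca$, $\mathcal Y_1=0$, and

$$
\mathcal B_{n+1}=K\mathcal B_n+{\rm span}_{\mathbb C}\{(Y+{\rm tr}\,Y)a:Y\in\mathcal Y_n\},
$$

$$
\mathcal Y_{n+1}=i[K,\mathcal Y_n]+\{ab^\dagger+ba^\dagger:b\in\mathcal B_n\}.
$$

The first two steps give

$$
\begin{aligned}
\mathcal B_2&=\mathbb CKa,& \mathcal Y_2&=\mathbb R\,aa^\dagger,\\
\mathcal B_3&=\mathbb CK^2a+\mathbb Ca,& \mathcal Y_3&=\{\zeta Kaa^\dagger+\zeta^*aa^\dagger K:\zeta\in\mathbb C\}.
\end{aligned}
$$

Since $K^2a=tKa-qa$ and $t\ne0$, we have $\mathcal B_3=\mathbb C^2$.

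We claim that $\mathcal B_n=\mathbb C^2$ for all $n\ge3$. Suppose that this holds from $3$ up to $n$. Then $Ka\in\mathcal B_{n-1}$, so $Y_*=Kaa^\dagger+aa^\dagger K$ belongs to $\mathcal Y_n$. It follows that $\mathcal B_{n+1}$ contains the range of $K$ and the vector

$$(Y_*+{\rm tr}\,Y_*)a=A\,Ka+3(a^\dagger Ka)\,a .$$

If $K$ is invertible, the range suffices. Otherwise $K$ has rank one, its range is $\mathbb CKa$, and $a^\dagger Ka\ne0$. Then $\mathcal B_{n+1}$ contains both $Ka$ and $a$, which proves the claim.

Define

$$
E_1=\langle a\rangle,\qquad E_2=\langle Ka\rangle,\qquad E_3=\lfloor aa^\dagger\rfloor,\qquad E_4=\lfloor Y_*\rfloor .
$$

We have shown that $\mathfrak g_n$ contains $\langle\mathbb C^2\rangle$ and $E_4$ for $n\ge3$. It also contains $E_3$ for $n\ge4$.

### B.2 The profile moves the $X_n$ freely

Work modulo $y^{N+1}$ and set $\phi(0)=0$. Consider the map

$$
\mathcal E:\ v\mapsto(\phi(1),X_1,\dots,X_N)\in\mathbb R\times(\hat K+\mathfrak g_1)\times\mathfrak g_2\times\dots\times\mathfrak g_N .
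$$

Let $d$ be the dimension of the target.

**Lemma.** *Arbitrarily close to any profile there is a profile, bounded away from zero, at which $F_0\ne0$ and the derivative of $\mathcal E$ along polynomial variations is onto.*

*Proof.* The first variation of $S$ is

$$
\delta S=-i\Big[\int_0^1\delta v(s)\,S(1,s)\,p\,S(1,s)^{-1}\,ds\Big]S .
$$

The matrix $S(1,s)\,p\,S(1,s)^{-1}$ is continuous in $s$. As $\delta v$ runs over the polynomials, the integral therefore runs over the real span of these matrices. Since $S$ is a smooth function of $\mathcal E$, the derivative of $\mathcal E$ is onto whenever this span has dimension at least $d$.

For a piecewise constant profile on $[0,s_1]$, with $s_1<1$ and values $1$ and $2$, let $\mathcal W$ be the real span of $S(s_1,s)\,p\,S(s_1,s)^{-1}$ for $0\le s\le s_1$. Choose $s_1$ and the profile so that $\dim\mathcal W$ is maximal.

Append $k$ short layers. Their evolution matrix is

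$$g=e^{-i\tau_kH_{j_k}}\cdots e^{-i\tau_1H_{j_1}},\qquad H_j=yh+jp,\quad j=1,2 .$$

The span for the longer profile contains $g\mathcal Wg^{-1}$ and $p$. By maximality it equals $g\mathcal Wg^{-1}$, so $g^{-1}pg\in\mathcal W$. Differentiating once in each $\tau_i$ at $\tau_i=0^+$ shows that $\mathcal W$ contains every nested bracket of $H_1$ and $H_2$ with $p$.

Hence $\mathcal W$ contains the ideal generated by $p$ in the Lie algebra generated by $yh$ and $p$. This ideal contains $-i[yh,p]=y\langle-ia\rangle$ and its bracket with $p$, and therefore all of $y\mathfrak g_1$. The algebra then contains $y\hat K$, so the ideal contains every $y^n\mathfrak g_n$. Thus $\dim\mathcal W\ge d$. Extending the profile to $[0,1]$ cannot lower this dimension.

We now have a profile $v_*\ge1$ and $d$ polynomial variations whose Jacobian is nonzero at $v_*$. Let $v_0$ be any profile. The same Jacobian, evaluated at $(1-\lambda)v_0+\lambda v_*$, is analytic in $\lambda$ and nonzero at $\lambda=1$. It is therefore nonzero for arbitrarily small $\lambda>0$, and these profiles are bounded away from zero.

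Finally, $F_0$ is a coordinate of $\mathcal E$. An arbitrarily small further variation makes it nonzero and preserves the other properties. ∎

### B.3 Proof of Theorem 2(a)

**First block.** By (4), $\mathbf r_1$ is parametrized by $F$, on the line defined by (S1)–(S3). The map $X_1\mapsto F$ has nonzero derivative when $F_0\ne0$.

**Second block.** For $F_0\ne0$, (A.1) shows that $(\xi,\eta,G)$ are linear coordinates on $\mathfrak g_2$. The linear map from these to $\mathbf r_2$ is injective. Indeed, suppose that all the expressions in (A.5) vanish. Then $G=0$, and $W\kappa_\mu$ and $W\kappa_\tau$ are real. Consequently

$$0=D^{(4)}=2R\,W(\kappa_\tau-\kappa_\mu),$$

and $W=0$ by (B.1). The image is therefore a hyperplane. Its equation is (S4), whose coefficients are the $2\times2$ minors of the map $(\xi,\eta)\mapsto(Q^{(3)}_{e\mu},Q^{(3)}_{e\tau},D^{(4)})$, up to a common factor.

**Later blocks.** By (A.2) and (A.3), for $n\ge2$,

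$$
\mathbf r_n=T(X_n)+\text{a function of }X_1,\dots,X_{n-1}. \tag{B.2}
$$

Here $T$ is the differential at $X_1$ of

$$X\mapsto\big(|X_{e\mu}|^2,\ |X_{e\tau}|^2,\ |X_{\mu\tau}|^2,\ 2\,{\rm Im}(X_{e\mu}X_{\mu\tau}X_{\tau e})\big).$$

For $b_\beta=F_0a_\beta z_\beta$, with arbitrary complex $z_\beta$, one finds from (A.4)

$$
\begin{aligned}
T(\langle b\rangle)&=2F\,\big(A_\mu{\rm Re}\,z_\mu,\ A_\tau{\rm Re}\,z_\tau,\ 0,\ {\rm Im}[\ell(z_\mu^*+z_\tau)]\big),\\
T(E_3)&=2\,(0,\ 0,\ R,\ 0),\\
T(E_4)&=2\,(0,\ 0,\ \Xi,\ AFI).
\end{aligned}\tag{B.3}
$$

Since $R\ne0$, the first line produces every vector whose third component is zero. Since $\Xi\ne0$, the last line supplies the remaining direction. Thus $T(\mathfrak g_n)=\mathbb R^4$ for all $n\ge3$.

The map $(X_1,\dots,X_N)\mapsto(F;\,\xi,\eta,G;\,\mathbf r_3,\dots,\mathbf r_N)$ is block triangular, and each diagonal block of its derivative is onto. Its $4N-4$ components are coordinates on $\Sigma$. Composing with $\mathcal E$ at a profile given by the Lemma, and applying the inverse function theorem, proves (a). ∎

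### B.4 Proof of Theorem 2(b)

Orthonormalize $a$ and $Ka$. In the resulting basis $a$ and $K$ are real, and transposition will refer to this basis. Let $\mathfrak g_n^+$ be the subspace of symmetric matrices in $\mathfrak g_n$.

For a symmetric profile with $\phi(\frac12)=0$ we have $h(1-s)=h(s)^T$. Hence

$$e^{-iX}=e^{-iZ}e^{-iZ^T},$$

where $e^{-iZ}$ is the interaction picture evolution on $[\frac12,1]$. In particular $X$ is symmetric, as in [8]. Moreover $X_n=Z_n+Z_n^T$ plus terms depending on $Z_1,\dots,Z_{n-1}$.

The Lemma applies equally to the half path. It also applies with polynomials in $(s-\frac12)^2$, which are dense there. Since $Z_n\mapsto Z_n+Z_n^T$ maps $\mathfrak g_n$ onto $\mathfrak g_n^+$, symmetric profiles move the $X_n$ freely in $(\hat K+\mathfrak g_1^+)\times\mathfrak g_2^+\times\dots\times\mathfrak g_N^+$.

From section B.1,

$$
\mathfrak g_1^+=\mathbb RE_1,\qquad \mathfrak g_2^+={\rm span}(E_2,E_3),\qquad \mathfrak g_3^+={\rm span}(E_1,E_2,E_4),
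$$

and $\mathfrak g_n^+$ contains all four $E_i$ for $n\ge4$. Since $F_0$ is now real, (B.3) gives

$$
T(E_1)=2F_0\,(A_\mu,A_\tau,0,2I),\qquad T(E_2)=2F_0\,(C_\mu,C_\tau,0,It).
$$

The determinant of the four vectors $T(E_i)$ is $16F^2A\,\Pi RI$, which is nonzero. The ranks in the successive blocks are therefore $1,2,3,4,4,\dots$, and they add up to $4N-6$.

It remains to identify the relation in the third block. By (B.2), $\mathbf r_3-T(X_3)$ is the third block for $X=yX_1+y^2X_2$, where now $X_2=-(\eta/F_0)E_2-GE_3$. To evaluate it, use

$$
\begin{aligned}
(X_1^2)_{\beta e}&=F_0(Ka)_\beta,& (X_1^3)_{\beta e}&=F_0\big(tKa+(AF-q)a\big)_\beta,\\
(X_1^2)_{\mu\tau}&=tK_{\mu\tau}+Fa_\mu a_\tau^*,& (X_1^3)_{\mu\tau}&=(t^2-q)K_{\mu\tau}+F(Y_*)_{\mu\tau},
\end{aligned}
$$

together with

$$
{\rm tr}X_1=t,\qquad{\rm tr}X_1^2=t^2-2q+2AF,\qquad{\rm Im}(\ell\kappa_\mu^*\kappa_\tau)=Iq .
$$

Substitution in (A.2) and (A.3) gives the vector (6). Thus $(\rho_\mu,\rho_\tau,\rho_0,\rho_D)=T(X_3)$ lies in the span of $T(E_1)$, $T(E_2)$ and $T(E_4)$. Subtracting the multiple of $T(E_4)$ that cancels $\rho_0$ shows that this condition is exactly (S6). The triangular argument of section B.3 completes the proof. ∎

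## Appendix C: The sign of the CP violating term

Reversing the profile changes $\xi$ into $-\xi$ and preserves $F$, so it is enough to consider $F+2\xi$. Set $\phi(0)=0$, so that $\phi$ increases from $0$ to $\Phi$. Then

$$
F+2\xi=2\,{\rm Re}(\omega_0^*\omega_1)=\iint(s+s')\cos[\phi(s)-\phi(s')]\,ds\,ds',
$$

where $\omega_k=\int_0^1s^ke^{i\phi}ds$.

**A thin layer.** Let $\phi$ be a step from $0$ to $\Phi$ at $s=s_0$. Then

$$
F+2\xi=1-(1-\cos\Phi)\,s_0(1-s_0)(1+2s_0). \tag{C.1}
$$

On $[0,1]$ the cubic has its maximum $(10+7\sqrt7)/54$ at $s_0=(1+\sqrt7)/6$. For $\Phi\le\pi$, therefore, (C.1) can be nonpositive if and only if $\Phi\ge\Phi_*$, and negative if and only if $\Phi>\Phi_*$.

A sufficiently thin layer approximates the step arbitrarily well. If $\Phi>\pi$, the excess can be placed in a second thin layer at the end of the path, where its effect on the integrals is arbitrarily small. This proves the second statement of Theorem 3.

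**Reduction to a thin layer.** The case $\Phi=0$ is trivial. Suppose that $0<\Phi<\pi$ and that some profile has $F+2\xi\le0$. We use a Lagrange multiplier to show that some step has the same property.

Both $\omega_0$ and $\omega_1$ are nonzero, with arguments in $(0,\Phi)$. Let $\chi=\arg\omega_0$. The function $\sin(\phi-\chi)$ has zero integral and changes sign once, from negative to positive. Hence $\int s\sin(\phi-\chi)\,ds\ge0$, that is, $\arg\omega_1\ge\chi$. The assumption then forces $\arg\omega_1\ge\chi+\pi/2$, so

$$0<\chi<\Phi-\pi/2 .$$

Choose $s_0\in(0,1)$ so that $s_0+(1-s_0)e^{i\Phi}$ has argument $\chi$, and let $\tilde\phi$ be the step at $s_0$. Define

$$
\psi_s(\theta)=s\cos(\theta-\chi)+\lambda\sin(\theta-\chi),\qquad \lambda=s_0\,\frac{\cos\chi-\cos(\Phi-\chi)}{\sin\chi+\sin(\Phi-\chi)}>0 .
$$

As a function of $\theta$, this sinusoid has a maximum in $(0,\pi)$, so it has no local minimum in $(0,\Phi)$. The difference $\psi_s(\Phi)-\psi_s(0)$ decreases with $s$ and vanishes at $s_0$. The minimum of $\psi_s$ on $[0,\Phi]$ is therefore attained at $\theta=\tilde\phi(s)$.

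Now integrate the inequality $\psi_s(\tilde\phi(s))\le\psi_s(\phi(s))$ over $s$. The terms in $\lambda$ vanish on both sides by the choice of $\chi$ and $s_0$. What remains is

$$
\int_0^1s\cos(\tilde\phi-\chi)\,ds\le\int_0^1s\cos(\phi-\chi)\,ds=\frac{F+2\xi}{2|\omega_0|}\le0 .
$$

The step thus also has $F+2\xi\le0$, and (C.1) gives $\Phi\ge\Phi_*$. ∎
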